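\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\theoremstyle{plain}
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{theorem}[proposition]{\bf Theorem}
\newtheorem{lemma}[proposition]{\bf Lemma}
\newtheorem{theoremintro}{\bf Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tb}{T_{\mathrm{bif}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Prerep}{Prerep}
\DeclareMathOperator{\dist}{dist}

\title{Higher bifurcation currents, prescribed multipliers and Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gauthier: in the moduli space of rational maps of degree $d$, the support of the $k$-th bifurcation current is the closure of the set of maps with $k$ neutral cycles of prescribed multipliers, and also of the set of maps with $k$ prerepelling critical points. The cycles are obtained by perturbing a multiple root of a Poincar\'e function. The proof needs no renormalization, no copies of the Mandelbrot set and no transversality. The construction works in every holomorphic family and for arbitrary complex multipliers.
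\end{abstract}

\maketitle

\section{Introduction.}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps of degree $d\geq2$, and let $L(\lambda)$ be the Lyapunov exponent of the maximal entropy measure of $f_\lambda$. By the work of DeMarco \cite{DeM1,DeM2}, the current $\Tb=dd^cL$ is positive and its support is the bifurcation locus. Its powers $\Tb^k$ were introduced by Bassanelli and Berteloot \cite{BB1}, who showed that every point of $\supp(\Tb^k)$ is a limit of maps with $k$ neutral cycles. In the moduli space $\mathcal{M}_d$, Buff and Epstein \cite{BE} obtained the converse for $k=2d-2$. These results did not allow the neutral multipliers to be chosen in advance (see \cite[\S5.2.3]{Ber}). That problem was solved by Gauthier \cite[Theorem 1]{G2}, and our purpose is to give a simpler proof of his theorem.

For $\Theta_k=(\theta_1,\ldots,\theta_k)\in\RR^k$, let $\mathcal{Z}_k(\Theta_k)$ be the set of maps having $k$ distinct cycles with multipliers $e^{2i\pi\theta_1},\ldots,e^{2i\pi\theta_k}$. Call a point \emph{prerepelling} if its orbit lands on a repelling cycle, and let $\Prerep(k)$ be the set of maps with at least $k$ prerepelling critical points.

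\begin{theoremintro}[Gauthier]\label{tm1}
Let $1\leq k\leq 2d-2$ and $\Theta_k\in\RR^k$. Then, in $\mathcal{M}_d$,
\[
\supp(\Tb^k)=\overline{\mathcal{Z}_k(\Theta_k)}=\overline{\Prerep(k)}.
\]
This holds whether critical points are counted with or without multiplicity.
\end{theoremintro}

The statement in \cite{G2} assumes $\theta_j\notin\ZZ$, which we will not need. The equality between the first and third sets is due to Dujardin \cite{Du1}, following \cite{BE,BG,G1}. It is quoted in \cite{G2} and is proved again here.

The proof in \cite{G2} starts from Dujardin's theorem that transversely prerepelling parameters are dense in $\supp(\Tb^k)$, which rests on the intersection theory of laminar currents. Near such a parameter, it embeds a product of $k$ Mandelbrot sets, using McMullen's universality theorem \cite{Mc3} and the straightening theory of Douady and Hubbard \cite{DH}. The neutral cycles are then imported from the quadratic family through hybrid conjugacies. The reverse inclusion relies on \cite[Theorem 6.2]{G1}. We use none of these results. Our main step is a direct proof of the following statement.

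\begin{theoremintro}\label{tm2}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be any holomorphic family of rational maps of degree $d\geq2$, and let $w_1,\ldots,w_k\in\CC$. Every point of $\supp(\Tb^k)$ is a limit of parameters having $k$ distinct cycles with multipliers $w_1,\ldots,w_k$.
\end{theoremintro}

When all $|w_j|<1$, this is a known consequence of the equidistribution of the hypersurfaces $\Per_n(w)$ (see \cite{BB2} and \cite[\S5.2.3]{Ber}). Equidistribution holds for every $w$ in the family of all polynomials \cite{G3,O}, but to obtain several cycles one would need it on subvarieties too. We avoid this question.

Here is the idea. Let $\psi$ be the Poincar\'e function of a repelling fixed point $a$ with multiplier $\rho$, so that $f(\psi(t))=\psi(\rho t)$. Put $\varepsilon=\rho^{-n}$ with $n$ large. If
\begin{equation}\label{system}
\psi(t)=\psi(\varepsilon t)\quad\text{and}\quad\psi'(t)=w\,\varepsilon\,\psi'(\varepsilon t),
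\end{equation}
then $\psi(t)$ is a fixed point of $f^n$ with multiplier $w$. At $\varepsilon=0$, the system no longer involves $w$. It says that $t$ is a multiple root of $\psi=a$, and such a root exists when a critical orbit lands on $a$. So a hypersurface of parameters on which a critical orbit lands on $a$ is approximated by hypersurfaces carrying a cycle of multiplier $w$. A pigeonhole argument gives a hypersurface of the first kind on which $\Tb^{k-1}\neq0$. This property passes to the approximating hypersurfaces, and Theorem \ref{tm2} follows by induction on $k$. This is done in Section 3.

Section 4 closes a circle of three inclusions. We trade neutral cycles for prerepelling critical points by Montel's theorem. We then show that $k$ prerepelling critical points force $\Tb^k\neq0$, by the minimum principle for the Monge--Amp\`ere operator. The background results are stated in Section 2. The dynamical theorems among them are also used in \cite{G2}, either directly or through \cite{Du1}.

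Several ideas are borrowed. The induction through hypersurfaces is that of Bassanelli and Berteloot (see \cite{BB1} and \cite[Theorem 3.2]{Du2}). Lemma \ref{lmtargets} is an elementary substitute for Dujardin's averaging over a Cantor set of targets \cite{Du1}. Periodic orbits which follow a homoclinic orbit are classical, and they are studied with Poincar\'e functions in \cite{EvS,JX}. When the homoclinic orbit is critical, they come from the return maps which are renormalized in \cite{DH,Mc3}. Sections 4.1 and 4.2 adapt arguments from \cite[\S4.1]{G2} and \cite[\S5]{Du1}. The rescaling in Section 4.3 goes back to \cite{BE} (see also \cite{G1} and \cite[Theorem 2.3]{G4}), and the minimum principle was used in \cite{BB1} for isolated Latt\`es maps. Our method does not give the other results of \cite{G2}, on embedded Mandelbrot sets and on Hausdorff dimension.

\section{Preliminaries.}

Families are parametrized by complex manifolds, not necessarily connected. We write $f^n$ for the $n$-th iterate of $f$. The space $\Rat_d$ of rational maps of degree $d$ is a smooth affine variety of dimension $2d+1$.

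\subsection{Continuous plurisubharmonic functions.}
Let $u$ be a continuous plurisubharmonic (psh) function and $j\geq0$. We use three standard facts (see \cite[Chapter III]{Dem}, and \cite[Theorem A]{BT} for the last assertion).
\begin{enumerate}
\item[(P1)] If positive closed $(1,1)$-currents $S_n$ converge to $S$, then $S_n\wedge(dd^cu)^j$ converges to $S\wedge(dd^cu)^j$.
\item[(P2)] The current $(dd^cu)^j$ has no mass on nowhere dense analytic sets. For a hypersurface $H$, the current $[H]\wedge(dd^cu)^j$ is nonzero if and only if $(dd^c(u|_H))^j$ is nonzero on the regular part of $H$.
\item[(P3)] If $(dd^cu)^k=0$ on an open subset of $\CC^N$, the same equation holds for the restriction of $u$ to any affine subspace of dimension $k$. If $D\subset\CC^k$ is open and bounded, $u$ is continuous on $\overline D$ and psh on $D$, and $(dd^cu)^k=0$, then $\min_{\overline D}u=\min_{\partial D}u$.
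\end{enumerate}

\subsection{Bifurcation currents.}
Locally in the parameter, $f_\lambda$ lifts to a holomorphic family of homogeneous polynomial maps $F_\lambda$ of $\CC^2$. The functions $d^{-n}\log\|F_\lambda^n(Z)\|$ converge, locally uniformly in $(\lambda,Z)$ with $Z\neq0$, to a continuous psh function $G_\lambda(Z)$. It satisfies
\begin{equation}\label{green}
G_\lambda\circ F_\lambda=d\cdot G_\lambda\quad\text{and}\quad G_\lambda(\alpha Z)=G_\lambda(Z)+\log|\alpha|.
\end{equation}
The function $z\mapsto G_\lambda(z,1)$ is not harmonic near any point of the Julia set.

A \emph{marked} critical point is a critical point $c(\lambda)$ depending holomorphically on $\lambda$. Its current is $T_c=dd^cG_\lambda(\tilde c(\lambda))$, where $\tilde c$ is any local holomorphic lift of $c$ to $\CC^2\setminus\{0\}$. When all critical points are marked, DeMarco's formula \cite{DeM2} reads
\begin{equation}\label{demarco}
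\Tb=\sum_cT_c,
\end{equation}
the sum being taken with multiplicity. The point $c$ is \emph{active} at $\lambda_0$ if the sequence $f_\lambda^n(c(\lambda))$ is not normal in any neighborhood of $\lambda_0$. For the next result, see \cite{MSS,L} or \cite[Theorem 4.2]{Mc2}.

\begin{theorem}[Ma\~n\'e--Sad--Sullivan, Lyubich]\label{tmMSS}
Suppose that all critical points are marked and that none is active at $\lambda_0$. Then every neutral periodic point of $f_{\lambda_0}$ extends holomorphically near $\lambda_0$ as a periodic point with constant multiplier.
\end{theorem}

\subsection{Poincar\'e functions.}\label{secPoincare}
A point is \emph{postcritical} if it equals $f^n(c)$ for some critical point $c$ and some $n\geq1$. At most $2d-2$ cycles are postcritical, so infinitely many repelling cycles are not.

Let $a$ be a repelling fixed point of $f_{\lambda_0}^p$, and choose the coordinate so that $a\neq\infty$. On a small ball around $\lambda_0$, it extends as a fixed point $a(\lambda)$ of $f_\lambda^p$ whose multiplier satisfies $|\rho(\lambda)|\geq\kappa>1$. Linearization (see \cite[\S8]{Mi}) gives maps $\psi_\lambda:\CC\to\PP^1$, holomorphic in $(\lambda,t)$, such that
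\[
\psi_\lambda(0)=a(\lambda)\quad\text{and}\quad f_\lambda^p(\psi_\lambda(t))=\psi_\lambda(\rho(\lambda)t).
\]
After rescaling $t$, the maps $\psi_\lambda$ are injective and uniformly bounded on a neighborhood of the closed unit disc $\overline\DD$. The identity $\psi_\lambda(t)=f_\lambda^{np}(\psi_\lambda(\rho(\lambda)^{-n}t))$ has two consequences.
\begin{enumerate}
\item[(a)] The image of $\psi_\lambda$ contains the Julia set, since the images of $\psi_\lambda(\DD)$ under the maps $f_\lambda^{np}$ cover it.
\item[(b)] Every critical value of $\psi_\lambda$ is postcritical, by the chain rule with $n$ large.
\end{enumerate}

\subsection{Global results in $\Rat_d$.}
For $w\neq1$, the maps having a cycle of exact period $n$ and multiplier $w$ form the zero set $\Per_n(w)$ of a regular function on $\Rat_d$ (see \cite[Chapter 4]{Si}). A \emph{flexible Latt\`es map} is the quotient by $z\mapsto-z$ of an affine map of a one-dimensional complex torus with integer derivative. All its cycles are repelling. The following statements are taken from \cite{Sh}, \cite[Theorem 2.2]{Mc1} and \cite{BG}.

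\begin{theorem}[Fatou, Shishikura]\label{tmFS}
Every attracting cycle attracts a critical point. A map in $\Rat_d$ has at most $2d-2$ non-repelling cycles.
\end{theorem}

\begin{theorem}[McMullen]\label{tmMcM}
Let $V\subset\Rat_d$ be an irreducible quasiprojective subvariety on which the periods of the attracting cycles are bounded. Then the maps in $V$ are all M\"obius conjugate, or they are all flexible Latt\`es maps.
\end{theorem}

\begin{theorem}[Buff--Gauthier]\label{tmBG}
Every flexible Latt\`es map is a limit of non-Latt\`es maps all of whose critical points are prerepelling.
\end{theorem}

The last theorem serves only to treat the flexible Latt\`es maps in $\Prerep(k)$. The first equality of Theorem \ref{tm1} does not depend on it.

\section{Cycles with prescribed multipliers.}

Theorem \ref{tm2} is obtained by applying the next statement to arbitrarily small neighborhoods of a point of $\supp(\Tb^k)$.

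\begin{theorem}\label{tmcycles}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family with $\Tb^k\neq0$. For all $w_1,\ldots,w_k\in\CC$ and $N\geq0$, some $f_\lambda$ has cycles with multipliers $w_1,\ldots,w_k$ and exact periods $N<q_1<\cdots<q_k$.
\end{theorem}

\subsection{Two lemmas.}\label{seclemmas}
In this subsection, all critical points are marked and $S=\Tb^{k-1}$. We fix a marked critical point $c$ and a parameter $\lambda_0\in\supp(T_c\wedge S)$. We choose a repelling periodic point $a$ of $f_{\lambda_0}$ which is not postcritical, and call $p$ its exact period. Let $X$ be a small ball around $\lambda_0$ on which $F_\lambda$, $\tilde c$ and the objects of Section \ref{secPoincare} are defined. For $m\geq1$, set
\[
Y_m=\{\lambda\in X\ ;\ f_\lambda^{mp}(c(\lambda))=a(\lambda)\}.
\]
Since $\lambda_0\notin Y_m$, this set is a hypersurface or is empty.

\begin{lemma}\label{lmtargets}
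There exists $m\geq1$ such that $[Y_m]\wedge S\neq0$.
\end{lemma}

\begin{proof}
We first construct infinitely many disjoint targets for the orbit of $c$. The point $a(\lambda_0)$ has a preimage under $f_{\lambda_0}^p$ other than itself. By (a), this preimage is $\psi_{\lambda_0}(s)$ for some $s\neq0$. Then $\rho(\lambda_0)s$ is a root of $\psi_{\lambda_0}=a(\lambda_0)$, and it is simple by (b). After shrinking $X$, it extends to a bounded nonvanishing holomorphic function $\tau$ with $\psi_\lambda(\tau(\lambda))=a(\lambda)$. Fix $j_0\geq0$ with $|\rho^{-j_0}\tau|<1$ on $X$ and put
\[
b_j(\lambda)=\psi_\lambda\big(\rho(\lambda)^{-j_0-j}\tau(\lambda)\big),\qquad j\geq0.
\]
These functions are uniformly bounded, their values are pairwise distinct at every $\lambda$, and $f_\lambda^{(j_0+j)p}(b_j(\lambda))=a(\lambda)$.

Let $(\lambda_l)_{l\geq1}$ be dense in $X$, and let $\dist([Z],[W])=|Z\wedge W|/(\|Z\|\,\|W\|)\leq1$ be the chordal distance. Given $\nu\geq1$, choose $\delta>0$ such that $b_0,\ldots,b_\nu$ are at mutual distances at least $2\delta$ at each of $\lambda_1,\ldots,\lambda_\nu$. Then choose a multiple $n\geq\nu$ of $p$ with $d^{-n}|\log\delta|\leq1/\nu$. At each of these $\nu$ parameters, $f_\lambda^n(c(\lambda))$ is at distance less than $\delta$ from at most one of the $\nu+1$ targets. Hence some $j\leq\nu$ satisfies
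\[
\dist\big(f_{\lambda_l}^n(c(\lambda_l)),b_j(\lambda_l)\big)\geq\delta\quad\text{for all }1\leq l\leq\nu.
\]
With these $n$ and $j$, consider the psh function
\begin{align*}
u_\nu(\lambda)&=d^{-n}\log\big|F_\lambda^n(\tilde c(\lambda))\wedge(b_j(\lambda),1)\big|\\
&=g(\lambda)+d^{-n}\log\dist\big(f_\lambda^n(c(\lambda)),b_j(\lambda)\big)+o(1),
\end{align*}
where $g(\lambda)=G_\lambda(\tilde c(\lambda))$ and the $o(1)$ is locally uniform as $\nu\to\infty$. Thus $u_\nu\leq g+o(1)$, and $u_\nu(\lambda_l)\to g(\lambda_l)$ for every $l$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, the sequence $(u_\nu)$ is relatively compact in $L^1_{\mathrm{loc}}$, and any psh limit $u$ satisfies $u\leq g$ and $u(\lambda_l)\geq g(\lambda_l)$ for all $l$. As $u$ is upper semicontinuous and $g$ is continuous, $u=g$. So $dd^cu_\nu\to T_c$, and (P1) gives $dd^cu_\nu\wedge S\neq0$ for large $\nu$. Finally, $d^n\,dd^cu_\nu$ is a divisor supported in $Y_m$, where $m=n/p+j_0+j$.
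\end{proof}

\begin{lemma}\label{lmcycle}
Let $w\in\CC$. For every large $n$, there is a hypersurface $H_n$ of an open subset of $X$ such that $[H_n]\wedge S\neq0$ and every $f_\lambda$ with $\lambda\in H_n$ has a cycle of exact period $np$ and multiplier $w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lmtargets}, we can pick $m\geq1$ and $\lambda_*\in\supp([Y_m]\wedge S)$. Observe that if $\lambda\in Y_m$ and $\psi_\lambda(s)=c(\lambda)$, then the identity $\psi_\lambda(\rho(\lambda)^m\,\cdot)=f_\lambda^{mp}\circ\psi_\lambda$ shows that
\begin{equation}\label{multiple}
\rho(\lambda)^ms\ \text{ is a multiple root of }\ \psi_\lambda=a(\lambda).
\end{equation}
By (a), $c(\lambda_*)=\psi_{\lambda_*}(s_*)$ for some $s_*$. The multiple root $t_*=\rho(\lambda_*)^ms_*$ is not $0$. Choose a disc $D$ centered at $t_*$ whose closure contains neither $0$, nor a pole of $\psi_{\lambda_*}$, nor another root of $\psi_{\lambda_*}=a(\lambda_*)$. For $\lambda$ in a small ball $W\Subset X$ around $\lambda_*$ and for small $\varepsilon$, set
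\[
R(\lambda,\varepsilon)=\prod_{t\in D,\ \psi_\lambda(t)=\psi_\lambda(\varepsilon t)}\big(\psi_\lambda'(t)-w\,\varepsilon\,\psi_\lambda'(\varepsilon t)\big),
\]
the roots being counted with multiplicity. No root crosses $\partial D$, so $R$ is holomorphic. It vanishes exactly when the system \eqref{system} has a solution in $D$.

If $W$ is small enough, $R(\cdot,0)$ vanishes on $Y_m\cap W$. Indeed, for $\lambda$ near $\lambda_*$, Hurwitz's theorem gives a solution of $\psi_\lambda(s)=c(\lambda)$ near $s_*$, and \eqref{multiple} applies. On the other hand, $R(\cdot,0)\not\equiv0$. Indeed, if $R(\lambda,0)=0$, then $a(\lambda)$ is postcritical by (b). This happens on a countable union of analytic subsets of $X$, each of which misses $\lambda_0$ and is therefore nowhere dense.

The functions $R_n(\lambda)=R(\lambda,\rho(\lambda)^{-n})$ converge locally uniformly to $R(\cdot,0)$. Hence their divisors converge to the divisor of $R(\cdot,0)$, which is at least $[Y_m]$ on $W$. By (P1), the set $H_n=\{R_n=0\}$ is a hypersurface with $[H_n]\wedge S\neq0$ for large $n$.

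Let $\lambda\in H_n$ and drop it from the notation. Put $\varepsilon=\rho^{-n}$, let $t\in D$ solve \eqref{system}, and set $z=\psi(\varepsilon t)$. The identity $f^{np}(\psi(\varepsilon\,\cdot))=\psi$ and its derivative give
\[
f^{np}(z)=\psi(t)=z\quad\text{and}\quad(f^{np})'(z)=\frac{\psi'(t)}{\varepsilon\,\psi'(\varepsilon t)}=w.
\]
Suppose that the exact period $q$ of $z$ is not $np$. Then $q=jp+r$ with $0\leq j\leq n/2$ and $0\leq r<p$, and
\[
\psi(\rho^{-n}t)=f^r\big(\psi(\rho^{j-n}t)\big).
\]
Both arguments of $\psi$ are $O(\kappa^{-n/2})$, uniformly in $\lambda$. Since $a$ has exact period $p$, this forces $r=0$ for large $n$. As $\psi$ is injective on $\DD$ and $t\neq0$, we then get $j=0$. So $q=0$, which is absurd.
\end{proof}

\subsection{The induction: proof of Theorem \ref{tmcycles}.}
There is nothing to prove for $k=0$. Let $k\geq1$. Outside a nowhere dense analytic subset of $\Lambda$, the critical points can be marked locally. By (P2), we may therefore assume that they are all marked. By \eqref{demarco}, one of them satisfies $T_c\wedge\Tb^{k-1}\neq0$, so Section \ref{seclemmas} applies.

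Lemma \ref{lmcycle} gives a hypersurface $H$ of an open subset of $\Lambda$, with $[H]\wedge\Tb^{k-1}\neq0$, on which every map has a cycle of multiplier $w_1$ and of the same exact period $q_1>N$. By (P2), the family parametrized by the regular part of $H$ has a nonzero $(k-1)$-th bifurcation current. We apply the induction hypothesis to this family, with the multipliers $w_2,\ldots,w_k$ and with $q_1$ in place of $N$.\qed

\section{The supports of the bifurcation currents.}

We now work in $\Rat_d$, and view $\mathcal{Z}_k(\Theta_k)$ and $\Prerep(k)$ as subsets of this space. Throughout, $1\leq k\leq2d-2$.

\subsection{A dimension count.}

\begin{lemma}\label{lmdim}
Let $V\subset\Rat_d$ be an irreducible quasiprojective subvariety containing a map which is not a flexible Latt\`es map. Suppose that, for some $N$, every map in $V$ has at most $2d-2-k$ attracting cycles of period greater than $N$. Then $V$ has codimension at least $k$.
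\end{lemma}

\begin{proof}
We claim that if $V$ is as in the first sentence and $\dim V\geq r+3$, then for every $N$, some map in $V$ has $r$ attracting cycles of period greater than $N$. The lemma follows by taking $r=2d-1-k$.

The claim is trivial for $r=0$. Let $r\geq1$. Conjugacy classes have dimension $3$, so Theorem \ref{tmMcM} gives a map in $V$ with an attracting cycle of exact period $q>N$. Let $w$ be its multiplier. An irreducible component $V'$ of $V\cap\Per_q(w)$ has dimension at least $r+2$ and contains no flexible Latt\`es map. By induction, some map in $V'$ has $r-1$ attracting cycles of period greater than $q$. It also has one of period $q$.
\end{proof}

\subsection{From neutral cycles to prerepelling critical points.}

\begin{proposition}\label{propneutral}
A map $f_0\in\Rat_d$ with $k$ distinct neutral cycles is a limit of maps with $k$ distinct prerepelling critical points.
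\end{proposition}

\begin{proof}
Let $z_1,\ldots,z_k$ be points of these cycles, with periods $n_i$ and multipliers $w_i$. For $f$ near $f_0$, set
\[
h_i(f)=\prod_z\big((f^{n_i})'(z)-w_i\big),
\]
where $z$ runs with multiplicity over the fixed points of $f^{n_i}$ near $z_i$. (There is a single factor if $w_i\neq1$.) These functions are holomorphic. Their common zeros lie in the constructible set of maps having $k$ points $z_i'$ in distinct cycles with $f^{n_i}(z_i')=z_i'$ and $(f^{n_i})'(z_i')=w_i$. Such maps are not flexible Latt\`es maps, and they have at most $2d-2-k$ attracting cycles by Theorem \ref{tmFS}. By Lemma \ref{lmdim}, this set has codimension at least $k$. So there is an arbitrarily small $k$-dimensional ball $B$ centered at $f_0$ in which $f_0$ is the only common zero of $h_1,\ldots,h_k$.

We replace the equations one at a time. For $0\leq j\leq k$, we claim that there are a map $g\in B$, distinct repelling cycles $A_1,\ldots,A_j$ of $g$, and holomorphic functions $e_1,\ldots,e_j$ near $g$, such that:
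\begin{enumerate}
\item the continuation of $A_i$ is postcritical wherever $e_i=0$;
\item $g$ is an isolated solution in $B$ of $e_1=\cdots=e_j=h_{j+1}=\cdots=h_k=0$.
\end{enumerate}
The case $j=0$ holds with $g=f_0$. The case $j=k$ proves the proposition, since a critical orbit lands on at most one cycle.

Assume the claim for some $j<k$. The $k-1$ equations other than $h_{j+1}=0$ define a germ of curve $\Gamma$ at $g$. Parametrize one of its branches by a map $\gamma$ on a disc, with $\gamma(0)=g$. Replacing $\gamma(s)$ by $\gamma(s^l)$ for a suitable $l$, we may assume that all critical points are marked on this disc. The function $h_{j+1}\circ\gamma$ has an isolated zero at $0$, so some critical point is active at $0$ by Theorem \ref{tmMSS}.

Let $A_{j+1}$ be a repelling cycle of $g$, of period at least $3$, which is not postcritical. In particular it differs from $A_1,\ldots,A_j$. By Montel's theorem, there are arbitrarily small $s$ for which an iterate $\gamma(s)^m$, with $m\geq1$, sends the active critical point to a point $a(\gamma(s))$ of the continuation of $A_{j+1}$. In a coordinate where $A_{j+1}$ and the critical points of $g$ are finite, set
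\[
e_{j+1}(f)=\prod_c\big(F^m(c,1)\wedge(a(f),1)\big),
\]
where $F$ is a local holomorphic lift of $f$ and $c$ runs with multiplicity over the critical points of $f$. This function is holomorphic on a neighborhood of $g$ which does not depend on $m$, and it satisfies (1). It vanishes at $\gamma(s)$ but not at $g$, so its zeros on the branch $\gamma$ are isolated. For small $s\neq0$, no other branch of $\Gamma$ passes through $\gamma(s)$. Thus the claim holds for $j+1$ at the map $\gamma(s)$.
\end{proof}

\subsection{From prerepelling critical points to the support.}

\begin{proposition}\label{propsupport}
If $f_0\in\Rat_d$ has at least $k$ prerepelling critical points, counted with multiplicity, then $f_0\in\supp(\Tb^k)$.
\end{proposition}

\begin{proof}
The support is closed, so by Theorem \ref{tmBG} we may assume that $f_0$ is not a flexible Latt\`es map. Let $x_1,\ldots,x_l$ be its distinct prerepelling critical points and $r_1,\ldots,r_l$ their multiplicities. Since $\supp(\Tb^k)$ decreases with $k$, we may assume that $k=\sum r_i$. Suppose that $\Tb^k=0$ on a small coordinate ball $U$ around $f_0$. We will contradict the minimum principle.

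Choose $m,p\geq1$ such that each point $f_0^m(x_i)$ is a repelling fixed point of $f_0^p$. Let $\rho_i(f)$ and $\psi_{i,f}$ be its multiplier and its Poincar\'e function, as in Section \ref{secPoincare}. For $f\in U$, let $C_i(f)$ be the list of the $r_i$ critical points of $f$ near $x_i$, repeated with multiplicity. For $z$ near $x_i$, define the holomorphic function $\chi_i(f,z)\in\DD$ by $f^m(z)=\psi_{i,f}(\chi_i(f,z))$. Then
\begin{equation}\label{orbit}
f^{m+np}(z)=\psi_{i,f}\big(\rho_i(f)^n\chi_i(f,z)\big)\quad\text{for all }n\geq0.
\end{equation}
The non-leading coefficients of the polynomials $\prod_{c\in C_i(f)}(t-\chi_i(f,c))$, $1\leq i\leq l$, form a holomorphic map $\sigma:U\to\CC^k$ with $\sigma(f_0)=0$.

The zeros of $\sigma$ lie in the algebraic set of maps for which at least $k$ critical points, counted with multiplicity, satisfy $f^{m+p}(c)=f^m(c)$. By the first part of Theorem \ref{tmFS}, such maps have at most $2d-2-k$ attracting cycles of period greater than $p$. By Lemma \ref{lmdim}, the components of this set through $f_0$ have codimension at least $k$. We can thus choose a $k$-dimensional affine ball $B\Subset U$, centered at $f_0$, such that $f_0$ is the only zero of $\sigma$ in $\overline B$.

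Set $u_i(f,t)=G_f(\psi_{i,f}(t),1)$ on $U\times\overline\DD$. The function $u_i(f_0,\cdot)$ is subharmonic, and it is not harmonic because $\psi_{i,f_0}(0)$ lies in the Julia set. Let $P_i$ be the harmonic extension to $\DD$ of its boundary values. For a suitable constant $\alpha_i>0$, the function $\phi_i(f,t)=\alpha_i(u_i(f,t)-P_i(t))$ satisfies
\[
\phi_i(f_0,\cdot)=0\ \text{ on }\partial\DD\quad\text{and}\quad\min_{\overline\DD}\phi_i(f_0,\cdot)=\phi_i(f_0,t_i)=-1
\]
for some $t_i\in\DD$. Define
\[
M_n(f)=\max_i\max_{c\in C_i(f)}|\rho_i(f)^n\chi_i(f,c)|,\qquad
v_n(f)=\sum_i\sum_{c\in C_i(f)}\phi_i\big(f,\rho_i(f)^n\chi_i(f,c)\big).
\]
The function $M_n$ is continuous on $U$, and $v_n$ is continuous on $\{M_n\leq1\}$. On the part of $\{M_n<1\}$ where all critical points are simple, \eqref{orbit}, \eqref{green} and \eqref{demarco} give
\[
0\leq dd^cv_n=d^{m+np}\sum_i\sum_{c\in C_i}\alpha_iT_c\leq d^{m+np}\big(\max_i\alpha_i\big)\,\Tb.
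\]
The remaining part is a nowhere dense analytic set. Hence $v_n$ is psh on all of $\{M_n<1\}$, and $(dd^cv_n)^k=0$ there by (P2).

Let $D_n=B\cap\{M_n<1\}$. On $\overline{D_n}$, all the numbers $\chi_i(f,c)$ tend to $0$ uniformly as $n\to\infty$, and so does $\sigma$. Thus $\overline{D_n}$ shrinks to $\{f_0\}$. In particular, $\phi_i(f,\cdot)=\phi_i(f_0,\cdot)+o(1)$ uniformly for $f\in\overline{D_n}$, and $M_n=1$ on $\partial D_n$ for large $n$. At a point of $\partial D_n$, one of the $k$ terms of $v_n$ is therefore $o(1)$, and the others are at least $-1+o(1)$. This gives
\[
\min_{\partial D_n}v_n\geq-(k-1)+o(1).
\]

Now let $\eta_n(f)\in\CC^k$ list the non-leading coefficients of the polynomials $(t-\rho_i(f)^{-n}t_i)^{r_i}$. Since $\eta_n\to0$ uniformly on $\overline B$, Rouch\'e's theorem in $\CC^k$ gives, for large $n$, a map $g_n\in B$ with $\sigma(g_n)=\eta_n(g_n)$. This means that $\rho_i(g_n)^n\chi_i(g_n,c)=t_i$ for all $i$ and all $c\in C_i(g_n)$. So $g_n\in D_n$ and
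\[
v_n(g_n)=-k+o(1).
\]
For large $n$, this contradicts (P3).
\end{proof}

\subsection{Proof of Theorem \ref{tm1}.}
In $\Rat_d$, Theorem \ref{tm2} and Propositions \ref{propneutral} and \ref{propsupport} give
\[
\supp(\Tb^k)\subset\overline{\mathcal{Z}_k(\Theta_k)}\subset\overline{\Prerep(k)}\subset\supp(\Tb^k),
\]
for either way of counting critical points.

The projection $\Pi:\Rat_d\to\mathcal{M}_d$ is continuous, open and onto, so $\Pi^{-1}(\overline E)=\overline{\Pi^{-1}(E)}$ for every $E\subset\mathcal{M}_d$. It is a submersion over the complement of a proper subvariety, and $L$ factors through it. Since the currents $\Tb^k$ on both spaces have no mass on proper subvarieties, the support in $\Rat_d$ is the preimage of the support in $\mathcal{M}_d$. The three sets of Theorem \ref{tm1} thus have the same preimage under $\Pi$, so they are equal.\qed

\begin{remark}
The multipliers of a flexible Latt\`es map have modulus at least $2$, so there is no such map near a map with a neutral cycle. This is why the equality $\supp(\Tb^k)=\overline{\mathcal{Z}_k(\Theta_k)}$ does not require Theorem \ref{tmBG}.
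\end{remark}

\end{document}
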